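\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\C{{\mathbb C}}\def\Z{{\mathbb Z}}\def\k{{\Bbbk}}
\def\g{{\mathfrak g}}\def\fa{{\mathfrak a}}\def\fc{{\mathfrak c}}
\def\m{{\mathfrak m}}\def\n{{\mathfrak n}}\def\s{{\mathfrak s}}
\def\gl{{\mathfrak{gl}}}\def\fsl{{\mathfrak{sl}}}\def\so{{\mathfrak{so}}}
\def\osp{{\mathfrak{osp}}}\def\spo{{\mathfrak{spo}}}
\def\A{{\mathcal A}}\def\F{{\mathcal F}}\def\I{{\mathcal I}}
\def\0{{\bar 0}}\def\1{{\bar 1}}
\def\bdim{\operatorname{\mathbf{dim}}}\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}\def\tr{\operatorname{tr}}
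\def\str{\operatorname{str}}\def\ad{\operatorname{ad}}

\begin{document}
\title[Small representations]{On small representations of finite $W$-algebras for Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A nilpotent element $e$ of a complex semisimple Lie algebra determines a finite $W$-algebra, which quantizes a transversal slice to the orbit of $e$ (A.~Premet, \cite{Pr2}). For regular $e$ this algebra is commutative by B.~Kostant's theorem \cite{Ko}, so all its irreducible representations are one-dimensional. Premet conjectured that a one-dimensional representation exists for every $e$. This was proved by I.~Losev for classical Lie algebras \cite{L}, and by S.~Goodwin, G.~R\"ohrle, G.~Ubly and Premet for exceptional ones \cite{GRU,Pr3,Pr4}.

The question comes from characteristic $p$. By the Kac--Weisfeiler conjecture, proved in \cite{Pr1}, a module with $p$-character $\chi$ has dimension divisible by $p^{d/2}$, where $d$ is the dimension of the orbit of $\chi$. J.~Humphreys asked whether this bound is always attained. Premet and L.~Topley proved that it is, under the standard hypotheses on the group \cite{PT}.

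W.~Wang and L.~Zhao extended the Kac--Weisfeiler conjecture to Lie superalgebras. The orbit now has dimension $(d_0|d_1)$, and the predicted divisor is
\begin{equation}\label{KW}
p^{d_0/2}\,2^{\lceil d_1/2\rceil}.
\end{equation}
They proved divisibility for basic classical superalgebras \cite{WZ1}. For the queer Lie superalgebra $Q(n)$ they proved it when $\chi$ is nilpotent or $n=2$ \cite{WZ2}.

Over $\C$, Kostant's theorem fails for superalgebras. E.~Poletaeva and V.~Serganova showed that for regular $\chi$ the finite $W$-algebra $W_\chi$ satisfies the Amitsur--Levitzki identity instead, which bounds the dimensions of its simple modules from above \cite{PS}. For arbitrary nilpotent $\chi$, Y.~Zeng and B.~Shu proved a PBW theorem \cite{ZS1} and stated the analogue of Premet's conjecture: $W_\chi$ has a representation of dimension one if $d_1$ is even, and of dimension two if $d_1$ is odd \cite{ZS3}. They verified it in type $A$ and for minimal nilpotent elements \cite{ZS3,ZS4}, and showed that (\ref{KW}) is attained for $\gl(m|n)$ \cite{ZS2}. Finite-dimensional $W_\chi$-modules have since been related to primitive ideals \cite{SX,X} and studied in detail in type $A$ \cite{CW,LP}. As far as we know, the conjecture has remained open for $\osp(m|2n)$ and for the exceptional superalgebras.

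In this paper we prove the Zeng--Shu conjecture for all basic classical Lie superalgebras and all nilpotent elements (Theorem \ref{main0}). We also determine the minimal dimension of a module for the four series $\gl(m|n)$, $\osp(m|2n)$, $P(n)$ and $Q(n)$, for every $p>2$ and every $p$-character: it is exactly (\ref{KW}) (Theorem \ref{mainp}). This includes the Wang--Zhao divisibility conjecture for $Q(n)$ (Proposition \ref{Qdiv}).

Our main tool is a modular theta correspondence which takes modules of minimal dimension to modules of minimal dimension (Proposition \ref{theta}). Its geometry is that of H.~Kraft and C.~Procesi \cite{KP}. In characteristic zero their construction was quantized by R.~Brylinski \cite{Br} and applied to $W$-algebras in \cite{L}; see \cite{GZ} for a parallel result on Whittaker models. We control dimensions by rescaling the $p$-character, an idea of Premet and S.~Skryabin \cite{PrS} which Zhao adapted to superalgebras \cite{Z}. The comparison of characteristics zero and $p$ goes back to \cite{Pr2,Pr3}. For the exceptional superalgebras we quantize the moment map of the formal orbit and show that the usual cohomological obstructions vanish.

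\section{Finite $W$-algebras and small modules}

\subsection{Definitions}
Modules and tensor products are $\Z_2$-graded. For a superspace $V$ we write $\dim V$ for the total dimension and $\bdim V=(\dim V_\0|\dim V_\1)$. By $Cl_s$ we denote the Clifford superalgebra of a non-degenerate form on $s$ odd generators.

Let $\g$ be a Lie superalgebra and $\chi\in\g_\0^*\subset\g^*$. Let $\g^\chi$ be the kernel of the form $\chi([\cdot,\cdot])$, and put
$$d(\chi)=(d_0|d_1)=\bdim\g/\g^\chi .$$
The number $d_0$ is even. Let $\kappa\in\{0,1\}$ be the parity of $d_1$.

Now let $\g$ be a complex basic classical Lie superalgebra, that is, one of $\gl(m|n)$, $\fsl(m|n)$ with $m\neq n$, $\mathfrak{psl}(n|n)$, $\osp(m|2n)$, $D(2,1;a)$, $G_3$, $F_4$. Let $\chi=(e|\cdot)$, where $e\in\g_\0$ is nilpotent. An $\fsl(2)$-triple $e,h,f$ defines the Dynkin grading $\g=\bigoplus\g_j$, and $\g^\chi$ is the centralizer of $e$. Choose a maximal isotropic subspace $\mathfrak l\subset\g_{-1}$ for $\chi([\cdot,\cdot])$ and set $\m=\mathfrak l\oplus\bigoplus_{j\le-2}\g_j$. Then
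\begin{equation}\label{dimm}
\bdim\m=\Big(\frac{d_0}2\,\Big|\,\frac{d_1-\kappa}2\Big).
\end{equation}
Let $I_\chi\subset U(\g)$ be the left ideal generated by all $y-\chi(y)$, $y\in\m$. The finite $W$-algebra is $W_\chi=(U(\g)/I_\chi)^{\ad\m}$, as in \cite{PS}.

If $\kappa=1$, there is an odd $\theta\in\g_{-1}$ orthogonal to $\mathfrak l$ with $\chi([\theta,\theta])=2$. Its image lies in $W_\chi$ and has square $1$. Let $W'_\chi$ be the supercentralizer of $\theta$ in $W_\chi$ if $\kappa=1$, and let $W'_\chi=W_\chi$ if $\kappa=0$. The eigenspaces of the involution $w\mapsto(-1)^{|w|}\theta w\theta$ are $W'_\chi$ and $W'_\chi\theta$. Hence
$$W_\chi=W'_\chi\otimes Cl_\kappa .$$

\begin{theorem}\label{main0}
For every complex basic classical Lie superalgebra and every nilpotent $\chi$, the algebra $W'_\chi$ has a one-dimensional representation. Consequently $W_\chi$ has a representation of dimension one if $d_1$ is even, and an irreducible representation of dimension $(1|1)$ if $d_1$ is odd.
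\end{theorem}

The proof is completed in Sections \ref{series} and \ref{exceptional}. Let $J\subset W'_\chi$ be the ideal generated by all odd elements and all commutators. The algebra $W'_\chi/J$ is commutative and has at most countable dimension, so all its residue fields equal $\C$. Thus Theorem \ref{main0} is equivalent to the statement $1\notin J$.

\subsection{Small modules}
Let $\k$ be an algebraically closed field of characteristic $p>2$, and let $\g$ be a restricted Lie superalgebra over $\k$. For any $\chi\in\g_\0^*$ set
$$U_\chi(\g)=U(\g)/\big(y^p-y^{[p]}-\chi(y)^p:\ y\in\g_\0\big).$$
This algebra has dimension $p^{\dim\g_\0}2^{\dim\g_\1}$. All its modules are assumed finite-dimensional.

\begin{definition}
A {\it small module} for $(\g,\chi)$ is a module $M$ over $U_\chi(\g)\otimes Cl_s$, for some $s\ge0$, such that $(\dim M)^2=p^{d_0}2^{d_1+s}$.
\end{definition}

Necessarily $s\equiv\kappa\pmod 2$. Since $Cl_2\simeq\End(\k^{1|1})$, we can always reduce to $s=\kappa$, and then $\dim M$ is the number (\ref{KW}). The outer tensor product of small modules for two superalgebras is a small module for their direct sum.

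By $P(n)$ we mean the full Lie superalgebra preserving a non-degenerate odd supersymmetric form on $\k^{n|n}$. Its even part is $\gl(n)$, and $\bdim P(n)=(n^2|n^2)$.

\begin{theorem}\label{mainp}
Let $\g$ be $\gl(m|n)$, $\osp(m|2n)$, $P(n)$ or $Q(n)$ over $\k$, and let $\chi\in\g_\0^*$ be arbitrary.

(a) The dimension of every $U_\chi(\g)$-module is divisible by $p^{d_0/2}2^{\lceil d_1/2\rceil}$.

(b) The pair $(\g,\chi)$ has a small module. In particular, $U_\chi(\g)$ has a simple module of dimension $p^{d_0/2}2^{\lceil d_1/2\rceil}$.
\end{theorem}

For $\gl(m|n)$ and $\osp(m|2n)$, part (a) is the main theorem of \cite{WZ1}. For $P(n)$ and $Q(n)$, divisibility by $p^{d_0/2}$ follows by restriction to $\gl(n)$ from \cite{Pr1}, so only the power of $2$ is in question. We prove the remaining assertions in Sections \ref{series} and \ref{queer}.

\subsection{From characteristic $p$ to characteristic zero}
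Let $\g$ be $\gl(m|n)$, $\osp(m|2n)$, $G_3$ or $F_4$ over $\C$, with a Chevalley basis, and let $\chi$ be nilpotent. All the data of Section 2.1 are defined over a finitely generated ring $R\subset\C$. A homomorphism $R\to\k$ gives a {\it reduction} of these data. After enlarging $R$ we may assume that $p$ exceeds any given bound, and that any finitely many given matrices keep their ranks under all reductions.

\begin{proposition}\label{transfer}
Suppose that for some $R$ every reduction of $(\g,\chi)$ has a small module. Then $W'_\chi$ has a one-dimensional representation.
\end{proposition}
\begin{proof}
Assume that $1\in J$. This relation involves finitely many homogeneous elements of $W'_\chi$, which we lift to $U(\g)$. Enlarge $R$ so that the lifts, the relation, and the congruences modulo $I_\chi$ which say that the lifts represent elements of $W'_\chi$ are defined over $R$. Take a reduction and a small module $M$ with $s=\kappa$.

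By \cite[Section 4]{WZ1}, every $U_\chi(\g)$-module is free over $U_\chi(\m)$. Hence
$$M^\m=\{v\in M\mid yv=\chi(y)v\text{ for all }y\in\m\}$$
has dimension $\dim M/\dim U_\chi(\m)$, which equals $2^\kappa$ by (\ref{dimm}). Our lifts act on $M^\m$. If $\kappa=1$, they supercommute there with $\theta$ and with $Cl_1$, which together generate $\End(M^\m)$. So in both cases the lifts act by scalars, and the odd ones act by zero. The relation then gives $1=0$ on $M^\m$, a contradiction.
\end{proof}

\section{Some general results in characteristic $p$}

\subsection{Three lemmas}
Let $K$ denote the algebraic closure of $\k(t)$.

\begin{lemma}\label{spec}
Let $A$ be a superalgebra over $\k[t]$ which is finitely generated as a module. If $A\otimes_{\k[t]}K$ has a module of dimension $N$, then so does $A/(t-t_0)A$ for every $t_0\in\k$.
\end{lemma}
\begin{proof}
The module is defined over a finite extension of $\k(t)$. Choose a discrete valuation ring $\mathcal O$ of this extension lying over $t_0$. A homogeneous basis generates an $A\otimes\mathcal O$-submodule which is free of rank $N$ over $\mathcal O$. Reduce it modulo the maximal ideal.
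\end{proof}

\begin{lemma}\label{ind}
Let $\g=\n^-\oplus\s\oplus\n$ be the decomposition defined by a cocharacter, with $\bdim\n^-=\bdim\n$. Let $\chi(\n)=0$ and $\psi=\chi|_\s$. If $\bdim\g^\chi=\bdim\s^\psi$ and $(\s,\psi)$ has a small module, then so does $(\g,\chi)$.
\end{lemma}
\begin{proof}
We have $d(\chi)=d(\psi)+2\bdim\n$. Let $\n$ act by zero on the small module, and induce from $U_\chi(\s\oplus\n)$ to $U_\chi(\g)$. This multiplies the dimension by $p^{\dim\n_\0}2^{\dim\n_\1}$.
\end{proof}

\begin{lemma}\label{ext}
Let $\fc\subset\g_\1$ be a subspace with $[\fc,\fc]=0$. Suppose that for every non-zero $y\in\fc$ there is a subspace $Z_y\subset[y,\g_\1]$ such that $Z_y^{[p]}\subset Z_y$ and $\chi(Z_y)\ne0$. Then every $U_\chi(\g)$-module is free over $\Lambda(\fc)$.
\end{lemma}
\begin{proof}
A module over $\Lambda(\fc)$ is free if and only if $\ker y=\operatorname{im}y$ for all non-zero $y\in\fc$ \cite{AAH}. Every element of $[y,\g_\1]$ commutes with $y$ and acts by zero on $\ker y/\operatorname{im}y$. For $z\in Z_y$ the same is then true of the scalar $\chi(z)^p=z^p-z^{[p]}$. Hence $\ker y=\operatorname{im}y$.
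\end{proof}

\subsection{The Weyl--Clifford algebra}
Let $X$ be a superspace with a non-degenerate even skew-supersymmetric form $\omega$, and let $\spo(X)$ be the Lie superalgebra preserving $\omega$. Let $\A(X)$ be generated by $X$ with relations $[u,v]=\omega(u,v)$. The symmetrized products
$$u\circ v=\tfrac12\big(uv+(-1)^{|u||v|}vu\big)$$
span the image of an embedding $\rho:\spo(X)\to\A(X)$ such that $[\rho(y),v]=yv$.

Fix $T\in X_\0$. Put $\tau=\omega(\cdot,T)$ and $\chi_T(y)=\frac12\omega(yT,T)$. If $\rho(y)=u\circ v$, then
\begin{equation}\label{quad}
yT=\tau(u)v+\tau(v)u,\qquad \chi_T(y)=\tau(u)\tau(v).
\end{equation}
Invariance of $\omega$ gives
\begin{equation}\label{moment}
\chi_T([y,z])=\omega(yT,zT).
\end{equation}
Let $\A_T$ be the quotient of $\A(X)$ by the central elements $v^p-\tau(v)^p$, $v\in X_\0$. It is the tensor product of a matrix algebra of dimension $p^{\dim X_\0}$ and the Clifford algebra of $X_\1$.

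\begin{lemma}\label{pchar}
The map $\rho$ defines a homomorphism $U_{\chi_T}(\spo(X))\to\A_T$.
\end{lemma}
\begin{proof}
Both sides of the identity $\rho(y)^p-\rho(y^{[p]})=\chi_T(y)^p$ are $p$-semilinear in $y$. So we check it on a spanning set of $\mathfrak{sp}(X_\0)\oplus\so(X_\1)$.

If $\rho(y)=v^2$ with $v\in X_\0$, then $y^{[p]}=0$ and $\rho(y)^p=\tau(v)^{2p}$, as required. Let $\rho(y)=uv$ with orthogonal non-isotropic $u,v\in X_\1$. Then $\rho(y)^2$ is a scalar $c$. The operator $y$ has square $4c$ on the span of $u,v$ and vanishes on its orthogonal complement. Hence $y^{[p]}=(4c)^{(p-1)/2}y=c^{(p-1)/2}y$, and both sides are zero.
\end{proof}

\subsection{Dual pairs}

\begin{proposition}\label{theta}
Let $\g\oplus\g'\to\spo(X)$ be a homomorphism of restricted Lie superalgebras. Let $T\in X_\0$, and let $\chi$ be the pullback of $\chi_T$ to $\g$. Assume that
\begin{enumerate}
\item the map $\g'\to X$, $y\mapsto yT$, is injective;
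\item $\bdim\g T+\bdim\g'=\bdim X$;
\item $\g'\otimes K$ has a small module for every $p$-character.
\end{enumerate}
Then $(\g,\chi)$ has a small module.
\end{proposition}
\begin{proof}
Let $\chi'$ be the pullback of $\chi_T$ to $\g'$. By (\ref{moment}) the subspaces $\g T$ and $\g'T$ are orthogonal. By (1) and (2) each is the orthogonal complement of the other, so $\omega$ has the same kernel on both. Using (\ref{moment}) again, we get
\begin{equation}\label{KPdim}
d(\chi)=d(\chi')+\bdim X-2\bdim\g'.
\end{equation}

Extend scalars to $K$ and replace $T$ by $T/t$. By Lemma \ref{pchar}, the algebra $\A_{T/t}$ receives supercommuting homomorphisms from $U_{\chi/t^2}(\g)$ and from $U'=U_{\chi'/t^2}(\g')$. We claim that $\A_{T/t}$ is a free left $U'$-module.

For $v\in X$ put $\tilde v=tv-\tau(v)$. Then $[\tilde u,\tilde v]=t^2\omega(u,v)$, and $\tilde v^p=0$ for even $v$. These elements generate a $\k[t]$-lattice $\Lambda\subset\A_{T/t}$, and
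$$\Lambda/t\Lambda=S(X)/(v^p:\ v\in X_\0).$$
For $y\in\g'$ put $\tilde y=t^2\rho(y)-\chi'(y)$. By (\ref{quad}), $\tilde y$ lies in $\Lambda$, and its image in $\Lambda/t\Lambda$ is $yT$ plus a quadratic term.

Take a homogeneous basis $y_i$ of $\g'$, and complete the vectors $y_iT$ to a homogeneous basis of $X$ by vectors $v_j$. The images of $\tilde y_i,\tilde v_j$ generate the local algebra $\Lambda/t\Lambda$. The even ones have $p$-th power zero and the odd ones have square zero. Therefore the ordered monomials $\tilde y^\alpha\tilde v^\beta$, with exponents less than $p$ or $2$ according to parity, span $\Lambda/t\Lambda$. By counting they form a basis of it, hence a $K$-basis of $\A_{T/t}$. So the $\tilde v^\beta$ generate $\A_{T/t}$ over $U'$, and comparing dimensions proves the claim.

Choose $s$ so that $\A_{T/t}\otimes Cl_s=\End(S)$ for a superspace $S$. Let $M'$ be a small module over $U'\otimes Cl_{s'}$, and set
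$$M=(M')^*\otimes_{U'}S .$$
This is a module over $U_{\chi/t^2}(\g)\otimes Cl_{s+s'}$. Up to parity, the free $U'$-module $\End(S)$ is a direct sum of $\dim S$ copies of $S$. Hence
$$\dim M=\frac{\dim M'\,\dim S}{\dim U'} .$$
Since $(\dim S)^2=p^{\dim X_\0}2^{\dim X_\1+s}$, formula (\ref{KPdim}) shows that $M$ is small. Finally, apply Lemma \ref{spec} over $\k[t^{-1}]$ and specialize at $t=1$.
\end{proof}

\section{The Lie superalgebras $\gl(m|n)$, $\osp(m|2n)$ and $P(n)$}\label{series}

\subsection{The general linear case}
This case is known \cite{ZS2}. We recall the argument, since it is needed again for $Q(n)$. Let $x$ be an operator on $V$ with generalized eigenspaces $V_a$, and put $V_{a,i}=(x-a)^iV_a/(x-a)^{i+1}V_a$. The Jordan normal form gives
\begin{equation}\label{columns}
\dim\Hom_{\k[x]}(V,V')=\sum_{a,i}\dim V_{a,i}\,\dim V'_{a,i}.
\end{equation}

Let $\g=\gl(V)$ and $\chi=\str(x\,\cdot)$ with $x$ even. Choose an $x$-stable flag with subquotients $V_{a,i}$. Its stabilizer $\s\oplus\n$ satisfies $\chi(\n)=0$, and $\chi$ restricts to $a\str$ on the summand $\gl(V_{a,i})$ of $\s$. This $p$-character is afforded by the one-dimensional module $c\str$, where $c^p-c=a^p$. Formula (\ref{columns}), applied to the even and odd parts of $V$, gives $\bdim\g^\chi=\bdim\s$. So Lemma \ref{ind} produces a small module.

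\subsection{The orthosymplectic and periplectic cases}

\begin{proposition}\label{ospP}
Theorem \ref{mainp}(b) holds for $\osp(m|2n)$ and $P(n)$.
\end{proposition}
\begin{proof}
Let $V$ be the standard module and $\beta$ its invariant form. We argue by induction on $\dim V$, for all fields $\k$ and all $\chi$ at once. We allow $m=0$ or $n=0$; the case $V=0$ is trivial.

Let $V'$ carry a non-degenerate form $\beta'$ of the same parity as $\beta$. We choose its symmetry so that the product form $\omega$ on $X=V\otimes V'$ is skew-supersymmetric. The Lie superalgebra $\g'$ preserving $\beta'$ belongs to the same series as $\g$. Consider an even tensor
$$T=\sum_i u_i\otimes v'_i,$$
where the $v'_i$ form a homogeneous basis of $V'$ and the $u_i$ are linearly independent. Condition (1) of Proposition \ref{theta} is then clear.

Let $U$ be the span of the $u_i$. An element $y\in\g$ kills $T$ if and only if $yU=0$. The map $y\mapsto\beta(y\,\cdot,\cdot)$ identifies $\g$ with the space of bilinear forms on $V$ of one symmetry type, and the annihilator of $T$ with the forms of that type on $V/U$. We use this to check condition (2).

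\smallskip\noindent
{\it Case 1: $\g=\osp(m|2n)$.} Let $\bdim V'=(r|l)$. Then $V'_\0$ is symplectic and $V'_\1$ is orthogonal. We find
\begin{align*}
\bdim\g'&=\Big(\tbinom{r+1}2+\tbinom l2\ \Big|\ rl\Big),\\
\bdim\g T&=\Big(mr-\tbinom{r+1}2+2nl-\tbinom l2\ \Big|\ ml+2nr-rl\Big),
\end{align*}
and the sum is $\bdim X$.

Write $\chi=\str(x\,\cdot)$ with $x\in\g_\0$, so that $\g^\chi$ is the centralizer of $x$. Suppose first that $x$ is not nilpotent. Choose one eigenvalue from each non-zero pair $\pm a$, and let $V^+$ be the sum of the corresponding generalized eigenspaces. Let $V^0$ be the generalized kernel. The Levi subalgebra $\gl(V^+)\oplus\osp(V^0)$ contains $x$ and its centralizer. So Lemma \ref{ind} and the induction hypothesis apply.

Let $x$ be nilpotent. View $\chi$ as an element of $\Lambda^2V_\0\oplus S^2V_\1$. The ranks $r,l$ of its two components are the ranks of $x$ on $V_\0$ and $V_\1$. Thus
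$$\chi(y)=\sum_{i,j}c_{ij}\,\beta(yu_i,u_j)$$
for $r$ even and $l$ odd independent vectors $u_i$. Here $(c_{ij})$ consists of a non-degenerate skew-symmetric block and a non-degenerate symmetric block. Take suitable multiples of these blocks as the Gram matrix of $\beta'$. Then $\chi_T$ restricts to $\chi$. Since $\dim V'=\operatorname{rk}x<\dim V$, condition (3) holds by induction, and Proposition \ref{theta} applies.

\smallskip\noindent
{\it Case 2: $\g=P(n)$.} Let $\bdim V'=(r|r)$. In each parity, $\g'$, $\g T$ and $X$ have dimensions $r^2$, $n^2-(n-r)^2$ and $2nr$. So condition (2) holds.

Write $\chi=\tr(x\,\cdot)$ on $\g_\0=\gl(V_\0)$. The trace is a character of $\g$, being half of the supertrace on $V$. Tensoring with a one-dimensional module therefore adds an arbitrary scalar to $x$, and this does not change $d(\chi)$. So we may assume that $r=\operatorname{rk}x<n$.

We have $V_\1\simeq V_\0^*$ and $V'_\1\simeq(V'_\0)^*$. Hence $T$ is a pair $A,B$ of $n\times r$ matrices of rank $r$, and $\chi_T$ restricts to $\pm\tr(AB^t\,\cdot)$. Every matrix of rank $r$ has the form $\pm AB^t$. Again Proposition \ref{theta} applies.
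\end{proof}

\begin{proposition}
Theorem \ref{mainp}(a) holds for $P(n)$.
\end{proposition}
\begin{proof}
The odd part is the direct sum of two abelian subspaces: $\g^+$, formed by symmetric matrices $B$, and $\g^-$, formed by skew-symmetric matrices $C$. Their bracket is $BC\in\gl(n)$. Let $\fc$ be a complement to $\g^\chi\cap\g^+$ in $\g^+$, so that $\dim\fc=d_1/2$. The space $Z_B=[B,\g^-]$ is stable under $p$-th powers, because $C(BC)^{p-1}$ is skew-symmetric. By Lemma \ref{ext} every module is free over $\Lambda(\fc)$.
\end{proof}

\begin{corollary}
Theorem \ref{main0} holds for $\osp(m|2n)$, $\gl(m|n)$, $\fsl(m|n)$ and $\mathfrak{psl}(n|n)$.
\end{corollary}
\begin{proof}
For the first two apply Proposition \ref{transfer}. For nilpotent $\chi$ the small $\gl(m|n)$-module can be induced from the trivial module, so the identity matrix acts on it by zero. It restricts to $\fsl(m|n)$ and descends to $\mathfrak{psl}(n|n)$. These have the same subalgebra $\m$, so the proof of Proposition \ref{transfer} applies to them.
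\end{proof}

\section{The queer Lie superalgebra $Q(n)$}\label{queer}

The superalgebra $\g=Q(n)=Q(V)$, $V=\k^n$, consists of even elements $e_A$ and odd elements $f_A$, $A\in\End(V)$, with
$$[e_A,e_B]=e_{[A,B]},\qquad[e_A,f_B]=f_{[A,B]},\qquad[f_A,f_B]=e_{AB+BA}.$$
We write $e_{i,j}$ and $f_{i,j}$ when $A$ is an elementary matrix. Let $\chi(e_A)=\tr(xA)$. Then $e_A\in\g^\chi$ if and only if $xA=Ax$, and $f_A\in\g^\chi$ if and only if $xA=-Ax$. In particular, for semisimple $x$ the subalgebra $\g^\chi$ is usually not a Levi subalgebra. This is why the general case does not reduce to the nilpotent one.

\subsection{Divisibility}
For a finite-dimensional superalgebra $A$, let $\nu(A)$ be the largest $r$ such that $2^r$ divides the dimension of every simple quotient of $A$. A simple superalgebra has the form $\End(S)$ or $\End(S)\otimes Cl_1$. It follows that $\nu(A\otimes B)=\nu(A)+\nu(B)$. It also follows that $\nu(A)\ge r$ if and only if, for every $s$, the dimension of every $A\otimes Cl_s$-module is divisible by $2^{\lceil(r+s)/2\rceil}$.

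\begin{lemma}\label{blocks}
Let $V=V^1\oplus\dots\oplus V^k$ be an $x$-stable decomposition, $\s=\bigoplus Q(V^i)$ and $\psi=\chi|_\s$. Then
$$\nu(U_\chi(\g))-d_1(\chi)\ \ge\ \nu(U_\psi(\s))-d_1(\psi).$$
\end{lemma}
\begin{proof}
The decomposition gives a $\Z^k$-grading of $U_\chi(\g)\otimes Cl_s$. Every simple module $M$ has a compatible grading, because a torus acts on a simple quotient by inner automorphisms and a projective representation of a torus lifts. Let $P\in\Z[q_1^{\pm1},\dots,q_k^{\pm1}]$ be the graded dimension of $M$. Each graded component is a $U_\psi(\s)\otimes Cl_s$-module. Hence $P$ is divisible by $2^{\lceil(r+s)/2\rceil}$, where $r=\nu(U_\psi(\s))$.

For $i<j$ consider the abelian subspace $\{f_A\mid A\in\Hom(V^j,V^i)\}$. Let $\fc_{ij}$ be a complement to its intersection with $\g^\chi$. Then
$$d_1(\chi)=d_1(\psi)+2\sum_{i<j}\dim\fc_{ij}.$$
For $B\in\Hom(V^i,V^j)$ we have $(AB+BA)^p=AB'+B'A$, where $B'=B(AB)^{p-1}$. So Lemma \ref{ext} shows that $M$ is free over $\Lambda(\fc_{ij})$. Therefore $(q_i+q_j)^{\dim\fc_{ij}}$ divides $P$.

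The elements $2$ and $q_i+q_j$ are pairwise non-associate primes in the ring of Laurent polynomials. Thus the product of all these divisors divides $P$. It remains to put $q_1=\dots=q_k=1$.
\end{proof}

\begin{proposition}\label{Qdiv}
For every $\chi$ we have $\nu(U_\chi(Q(n)))\ge d_1(\chi)$. In particular, Theorem \ref{mainp}(a) holds for $Q(n)$.
\end{proposition}
\begin{proof}
By Lemma \ref{blocks} we may assume that $x$ has a single eigenvalue $a$.

Let $a\ne0$, so that $d_1=n^2$. Over $K$ the matrix $x$ is conjugate to $a+t(x-a)$. By Lemma \ref{spec} with $t_0=0$ we may assume that $x=a$. By Lemma \ref{blocks} we may then assume that $n=1$. In this case $f_{1,1}^2=e_{1,1}$ is central and invertible, so every simple quotient is $Cl_1$.

Let $a=0$. Then $\chi$ is conjugate to $\chi/t^2$ over $K$. Let $A$ be the $\k[t]$-subalgebra of $U_{\chi/t^2}(\g\otimes K)$ generated by $t^2\g_\0$ and $t\g_\1$. It is a lattice. In $A/tA$ the elements $t^2y-\chi(y)$, $y\in\g_\0$, are central and nilpotent. Modulo them we obtain the Clifford algebra of the form $\chi([\cdot,\cdot])$ on $\g_\1$, which contains $Cl_{d_1}$. Hence $\nu(A/tA)\ge d_1$. Now apply Lemma \ref{spec} to $A\otimes Cl_s$.
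\end{proof}

\subsection{Construction of small modules}

\begin{lemma}\label{Qss}
Let $x$ be diagonal with $k$ entries $a\ne0$ followed by $l$ entries $-a$, where $k+l=n$. Then $(Q(n),\chi)$ has a small module.
\end{lemma}
\begin{proof}
Here $d(\chi)=(2kl\,|\,k^2+l^2)$. Write $\g=\n^-\oplus\s\oplus\n$ with $\s=Q(k)\oplus Q(l)$. Let $\mathcal O$ be a discrete valuation ring of characteristic zero with residue field $\k$. Choose $c\in\mathcal O$ whose residue satisfies $\bar c^{\,p}-\bar c=a^p$. Then $\bar c\notin\mathbb F_p$ and $c\notin\mathbb Q$. Put
$$\lambda=(c+k-1,\dots,c+1,c,\ -c,-c-1,\dots,-c-l+1).$$
Let $C$ be the Clifford algebra with generators $f_{i,i}$, $f_{i,i}^2=\lambda_i$. It is a module of dimension $2^n$ over the standard Borel subalgebra.

Work either over $\k$ or over the algebraic closure of the fraction field of $\mathcal O$. Induce $C$ to $U(\g)$ and grade the result by the root lattice. Let $L$ be its quotient by the largest graded submodule meeting $C$ trivially. The dimension of a graded component of $L$ is the rank of a matrix over $\mathcal O$, so over $\k$ it is at most what it is in characteristic zero. Let $L^0=U(\s)C$ and $L^1=\n^-L^0$, and put
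$$D=2^{\,n+\binom k2+\binom l2},\qquad\text{so that}\quad D^2=2^{d_1+n}.$$

We claim that in characteristic zero $\dim L^0=D$ and $\dim L^1\le klD$. We use I.~Penkov's formula \cite{Pe}. Let $\mu$ be a weight such that, within each block of $\s$, consecutive differences are positive integers and all sums $\mu_i+\mu_j$ are non-zero. Then the character of the simple $\s$-module with highest weight $\mu$, divided by the dimension of its highest weight space, is
$$\operatorname{ch}V(\mu-\rho_0)\prod_{\beta>0}(e^{\beta/2}+e^{-\beta/2}).$$
Here $\beta$ runs over the positive roots of $\s_\0$, $\rho_0$ is their half-sum, and $V(\cdot)$ denotes a simple $\s_\0$-module. Since $\dim V(\lambda-\rho_0)=1$, we get $\dim L^0=D$.

Let $kl\ne0$ and $\alpha=\varepsilon_k-\varepsilon_{k+1}$. By the same formula, all composition factors of $\n^-\otimes L^0$ have highest weight $\lambda-\alpha$. This weight has multiplicity $2\dim C$ there. The element $\xi=f_{k,k}-f_{k+1,k+1}$ has square $\lambda_k+\lambda_{k+1}=0$ on $C$. Hence for every $v\in C$ the vector
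$$2c\,f_{k+1,k}v-e_{k+1,k}\,\xi v$$
is killed by $e_{k,k+1}$ and $f_{k,k+1}$, and so vanishes in $L$. Thus $\dim L^1\le\frac12\dim(\n^-\otimes L^0)=klD$, as claimed.

Now work over $\k$. The $p$-th powers of even root vectors are central, so they kill $L$ by its definition. Therefore $L$ has $p$-character $\chi$. Right multiplication on $C$ makes $L$ a module over $U_\chi(\g)\otimes Cl_n$. Proposition \ref{Qdiv}, applied to the two summands of $\s$, gives $\dim L^0\ge D$. So $\dim L^0=D$.

Since $\g_\0^\chi=\s_\0$, every $U_\chi(\g_\0)$-module is induced from its $\n_\0$-invariants \cite[Theorem 3.2]{FP}. Hence $U_\chi(\n^-_\0)\otimes L^0$ embeds in $L$. The bound $\dim L^1\le klD$ now forces $\n^-L^0=\n_\0^-L^0$. As $\n^-$ is abelian, it follows that $L=U_\chi(\n^-_\0)\otimes L^0$. So $\dim L=p^{kl}D$, and $L$ is small.
\end{proof}

\begin{proposition}
Theorem \ref{mainp}(b) holds for $Q(n)$.
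\end{proposition}
\begin{proof}
Choose an $x$-stable flag with subquotients $V_{0,i}$ and $V_{a,i}\oplus V_{-a,i}$, taking one $a$ from each non-zero pair $\pm a$. Let $\s\oplus\n$ be its stabilizer in $Q(n)$, and let $\psi=\chi|_\s$. Then $\chi(\n)=0$. By (\ref{columns}),
$$\bdim\g^\chi=\Big(\sum_{a,i}(\dim V_{a,i})^2\ \Big|\ \sum_{a,i}\dim V_{a,i}\dim V_{-a,i}\Big)=\bdim\s^\psi,$$
where the sums run over all $a\in\k$. On each summand of $\s$, either $\psi=0$ or Lemma \ref{Qss} applies. We conclude by Lemma \ref{ind}.
\end{proof}

This completes the proof of Theorem \ref{mainp}.

\section{Exceptional Lie superalgebras}\label{exceptional}

In this section $\g$ is $D(2,1;a)$, $G_3$ or $F_4$ over $\C$, and $\chi=(e|\cdot)$ is nilpotent. Put $\fa=\g^\chi$ and $\fa_i=\fa\cap\g_i$. Let $H$ be the centralizer of $e,h,f$ in the simply connected group with Lie algebra $\g_\0$. It is a reductive group, possibly disconnected.

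\subsection{Quantization of the formal orbit}
A 2-cocycle $c:\fa\times\fa\to\C$ has {\it degree} $j$ if $c(\fa_i,\fa_{i'})=0$ for $i+i'\ne j$. We call it {\it admissible} if it is even, $H$-invariant and has degree $j\equiv2\pmod 4$.

\begin{proposition}\label{obstruction}
If every admissible cocycle is a coboundary, then $W'_\chi$ has a one-dimensional representation.
\end{proposition}
\begin{proof}
Let $\F=\Hom_{U(\fa)}(U(\g),\C)$ be the algebra of functions on the formal neighbourhood of $\chi$ in its coadjoint orbit. It carries the Kirillov--Kostant bracket and the moment map $\mu:\g\to\F$, and $y\in\g$ acts as $\{\mu(y),\cdot\}$. The cotangent space at $\chi$ is $Y=\g/\fa$, with the form $\chi([\cdot,\cdot])$. The group $H\times\C^*$ acts on $\F$, the second factor through the Dynkin grading. Then $\mu(\g_j)$ has weight $j+2$ and the bracket has weight $-2$.

By the equivariant formal Darboux theorem (see \cite{SX} for the super case), $\F$ is equivariantly isomorphic to the completed symmetric algebra $\hat S(Y)$ with its constant bracket. Equip $\F[[\hbar]]$ with the Moyal product, and give $\hbar$ weight $2$. The bracket $\hbar^{-1}[\cdot,\cdot]$ deforms $\{\cdot,\cdot\}$ and involves only even powers of $\hbar$.

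We first construct a Lie homomorphism for this bracket,
$$\Phi=\mu+\hbar^2\mu_1+\hbar^4\mu_2+\dots:\ \g\to\F[[\hbar]],$$
which is even, $H$-equivariant, and sends $\g_j$ to elements of weight $j+2$. Suppose that it has been constructed modulo $\hbar^{2k}$. The error in order $\hbar^{2k}$ is an even $H$-invariant 2-cocycle $c$ on $\g$ with values in $\F$, and $c(\g_i,\g_j)$ has weight $i+j+2-4k$.

By Shapiro's lemma, restriction to $\fa$ followed by evaluation at $\chi$ gives an isomorphism $H^2(\g,\F)\simeq H^2(\fa,\C)$. It sends $c$ to an admissible cocycle of degree $4k-2$. Hence $c=-d\mu_k$ for some cochain $\mu_k$. Since $H\times\C^*$ is reductive, we can choose $\mu_k$ even, equivariant and of the required weight. This proves the existence of $\Phi$.

Put $\hbar=t^2$ and $\A=\F[[t]]$. Let $\I\subset\A$ be the left ideal generated by the elements $z_y=\Phi(y)-\chi(y)$, $y\in\m$. They satisfy $[z_y,z_{y'}]=t^2z_{[y,y']}$, and $\m$ embeds in $Y$. Take a homogeneous basis of $\m$ and complete it to a basis of $Y$ by vectors $v_j$. The ordered monomials $v^\alpha z^\beta$ form a topological $\C[[t]]$-basis of $\A$. By the commutation relations, those with $\beta\neq0$ form a topological basis of $\I$. So $N=\A/\I$ is complete and has no $t$-torsion, and $N/tN$ is a power series algebra with cotangent space $Y/\m$.

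The operators $t^{-2}\ad\Phi(y)$, $y\in\m$, act on $N$. The lowest term of an invariant in $N/tN$ is killed by the constant derivations $\chi([y,\cdot])$. It therefore lies in $S(\m^\perp/\m)$. By (\ref{dimm}) this space is $\C$ if $\kappa=0$ and $\C\oplus\C\theta$ if $\kappa=1$. The elements $1$ and, if $\kappa=1$, $\Phi(\theta)$ are invariant in $N$. It follows that they form a $\C[[t]]$-basis of the algebra $N^\m$.

The rule $y\mapsto t^{-j-2}\Phi(y)$, $y\in\g_j$, defines a homomorphism $U(\g)\to\A[t^{-1}]$ which sends $I_\chi$ into $\I[t^{-1}]$. It induces a homomorphism
$$W_\chi\to N^\m[t^{-1}]\simeq\C((t))\otimes Cl_\kappa,$$
taking $\theta$ to the Clifford generator if $\kappa=1$. So $W'_\chi$ is mapped into $\C((t))$, and $1\notin J$.
\end{proof}

\begin{lemma}\label{cocycles}
(a) Assume that $\fa_0$ is the direct sum of a semisimple Lie algebra, possibly zero, and at most one copy of $\osp(1|2)$. Alternatively, assume that $\fa_2=\C e$ and that the even part of $\fa_0$ is semisimple. Then every admissible cocycle of degree $2$ is cohomologous to one given by an $(\fa_0,H)$-invariant form on $\fa_1$. If $\fa_1$ is a simple $(\fa_0,H)$-module, the cocycle is a coboundary.

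(b) If $\fa_i=0$ for $i>3$ and $[\fa_1,\fa_2]=\fa_3$, then every admissible cocycle of degree greater than $2$ is zero.
\end{lemma}
\begin{proof}
(a) The restriction of the cocycle to $\fa_0\times\fa_2$ is an even 1-cocycle of $\fa_0$ with values in $\fa_2^*$. Under the first assumption it is a coboundary, because finite-dimensional $\fa_0$-modules are semisimple. Under the second it is zero. So we may assume that this restriction vanishes. Then the cocycle identity says that the form on $\fa_1$ is $\fa_0$-invariant. If $\fa_1$ is simple, this form is proportional to the non-degenerate form $(f|[\cdot,\cdot])$, which is a coboundary.

(b) Such a cocycle $c$ is supported on $\fa_3\times\fa_3$. The cocycle identity on $\fa_1\times\fa_2\times\fa_3$ gives $c([\fa_1,\fa_2],\fa_3)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main0} for exceptional superalgebras}
We have $\g_\0=\mathfrak k\oplus D$, where $D\simeq\fsl(2)$ and $\mathfrak k$ is $\fsl(2)\oplus\fsl(2)$, $G_2$ or $\so(7)$. In the first case denote the summands of $\mathfrak k$ by $A,C$. In $G_2$ take commuting root subalgebras $A$ (long) and $C$ (short). In $\so(7)$ take $A\oplus B=\so(4)$ and $C=\so(3)$. We denote a simple module over $A\oplus C\oplus D$, or over $A\oplus B\oplus C\oplus D$, by the list of dimensions of its factors. Then
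\begin{equation}\label{decomp}
\begin{array}{lll}
D(2,1;a):&\g_\0=A+C+D,&\g_\1=(2,2,2);\\
G_3:&\g_\0=A+C+D+(2,4,1),&\g_\1=(2,2,2)+(1,3,2);\\
F_4:&\g_\0=A+B+C+D+(2,2,3,1),&\g_\1=(2,1,2,2)+(1,2,2,2).
\end{array}
\end{equation}
Let $e_A,f_A$ be the standard generators of $A$, and similarly for $C$ and $D$.

We label a nilpotent orbit of $G_2$ or $\so(7)$ by a representative or by its Jordan type on the 7-dimensional module. The orbits are
$$\begin{array}{lll}
G_2:&0,\ e_A,\ e_C,\ [3^21],\ [7],&\text{of dimensions }0,6,8,10,12;\\
\so(7):&0,\ e_A,\ e_C,\ e_A+e_C,\ [3^21],\ [51^2],\ [7],&\text{of dimensions }0,8,10,12,14,16,18.
\end{array}$$
On the spin module the last three orbits of $\so(7)$ have Jordan types $[3^21^2]$, $[4^2]$ and $[71]$. Every nilpotent element of $\g_\0$ is conjugate to one of those listed, with or without the summand $e_D$. This gives $10$ orbits for $G_3$ and $14$ for $F_4$. For $D(2,1;a)$ there are $4$ up to renaming $A,C,D$. We divide them into six cases.

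\smallskip\noindent
{\it Case 1: The Dynkin grading is even.} This covers $e=0$; the element $e_A+e_D$ in $D(2,1;a)$; the elements $[3^21]$ and $[7]$ in both $G_3$ and $F_4$; and $e_C+e_D$, $[51^2]+e_D$ in $F_4$. Here $\kappa=0$, and $W_\chi$ is a subalgebra of $U(\bigoplus_{j\ge0}\g_j)$ \cite[Section 2.1]{PS}. We restrict the trivial representation.

\smallskip\noindent
{\it Case 2: Induced orbits.} The odd roots of $G_3$ are $\pm\delta$ and $\pm\delta\pm\varepsilon_i$, where $\sum\varepsilon_i=0$. Those of $F_4$ are $\frac12(\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3\pm\delta)$. Consider the decomposition $\n^-\oplus\s\oplus\n$ given by the cocharacter $\gamma$ below, and the element $e'\in\s_\0$.
$$\begin{array}{c|c|c|c|c}
\g&e&\gamma(\varepsilon_1,\varepsilon_2,\varepsilon_3,\delta)&e'&\bdim\s^{e'}\\\hline
G_3&[7]+e_D&(1,2,-3,1)&0&(3|2)\\
F_4&[51^2]&(2,1,1,0)&0&(8|4)\\
F_4&[3^21]+e_D&(1,0,0,1)&\text{a long root vector}&(8|6)
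\end{array}$$
In the last row $\s\simeq\osp(2|4)\oplus\C$. By \cite{LS}, the centralizer in $\g_\0$ of a generic element of $e'+\n_\0$ has the same dimension as $\s_\0^{e'}$, and this holds in each simple summand. By the list of orbit dimensions, this element is conjugate to $e$. Counting Jordan blocks on $\g_\1$ gives $\bdim\g^e=\bdim\s^{e'}$.

After reduction modulo a large prime, $\s$ has a small module for $e'$: it is trivial in the first two rows and is given by Proposition \ref{ospP} in the third. Now apply Lemma \ref{ind} and Proposition \ref{transfer}.

\smallskip
In the remaining cases we use Proposition \ref{obstruction}. The structure of $\fa$ is read from (\ref{decomp}) by the Clebsch--Gordan rule and the following two facts. First, the invariant form is non-degenerate on $\fa_0$. So if the odd part of $\fa_0$ is the standard module of one summand $\fsl(2)$, the two together form an ideal $\osp(1|2)$. Second, a simple $\osp(1|2)$-module is the sum of simple $\fsl(2)$-modules of dimensions $r$ and $r-1$ and of opposite parities.

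\smallskip\noindent
{\it Case 3: The module $\fa_1$ is simple.} These are the following elements.
$$\begin{array}{c|c|c|c|c}
\g&e&\fa_0&\bdim\fa_1&\bdim\fa_3\\\hline
D(2,1;a)&e_D&\fsl(2)\oplus\fsl(2)&(0|4)&0\\
G_3&e_D&G_2&(0|7)&0\\
G_3&e_A&\osp(3|2)&(4|4)&0\\
G_3&e_A+e_D&\osp(1|2)&(4|3)&0\\
G_3&e_C&\fsl(2)\oplus\fsl(2)&(0|4)&(2|0)\\
G_3&e_C+e_D&\osp(1|2)&(0|1)&(2|1)\\
F_4&e_D&\so(7)&(0|8)&0\\
F_4&e_A&D(2,1;2)&(6|4)&0\\
F_4&e_A+e_D&\fsl(2)\oplus\osp(1|2)&(6|4)&0\\
F_4&e_C&\fsl(2)^{\oplus3}&(0|8)&0\\
F_4&e_A+e_C&\fsl(2)\oplus\osp(1|2)&(2|4)&(2|0)
\end{array}$$
In each row $\fa_i=0$ for $i>3$, and $\fa_3$ is zero or simple over $\fa_0$. For $e=e_A$ we have $\fa_2=\C e$. Simplicity of $\fa_1$ follows from the facts above, except in three rows.

For $e_C\in F_4$, the module $\fa_1$ has two non-isomorphic simple summands. They are interchanged by $H$, since the centralizer of $\so(3)$ in $SO(7)$ is $O(4)$. For the two rows with $e=e_A$, note that $\g_\1$ is simple over $\g_\0$. Hence the last even summand in (\ref{decomp}) maps the second odd summand onto the first. So the odd part of $\fa_0$ acts non-trivially on $\fa_1$. The even and odd parts of $\fa_1$ are simple over the even part of $\fa_0$, and $\fa_1$ has a non-degenerate invariant form. Therefore $\fa_1$ is simple.

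It remains to see that $[\fa_1,\fa_2]\ne0$ when $\fa_3\ne0$. For $e_C\in G_3$, the preceding remark and invariance of the form show that the bracket $(2,2,2)\otimes(1,3,2)\to(2,4,1)$ is non-zero. It is then non-zero on the vectors of highest $C$-weight. In the other two rows $e=e_C+e'$, and $\g$ contains $\C^3\otimes\C^2$ with $e_C$ acting on the first factor and $e'$ on the second. The vector of degree $1$ killed by $e$ is not killed by $e_C\in\fa_2$. Thus Lemma \ref{cocycles} applies in all rows.

\smallskip\noindent
{\it Case 4: $e=e_A+e_C+e_D$ in $D(2,1;a)$ or $F_4$.} The first odd summand in (\ref{decomp}) has the standard basis $v_{\pm\pm\pm}$. It meets $\fa_1$ in the plane
$$v=x_1v_{-++}+x_2v_{+-+}+x_3v_{++-},\qquad x_1+x_2+x_3=0.$$
The even functionals on $\fa_2$ are spanned by $(f_A|\cdot)$, $(f_C|\cdot)$ and $(f_D|\cdot)$. Their values on $[v,v]$ are non-zero multiples of $x_2x_3$, $x_1x_3$ and $x_1x_2$, which are linearly independent on the plane. So the coboundary map is injective on even functionals.

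For $D(2,1;a)$ we have $\fa_0=0$, and $\fa_1$ is this plane. Hence every cocycle of degree $2$ is a coboundary. For $F_4$ we have $\fa_0=\osp(1|2)$. The simple summands of $\fa_1$ have dimensions $(2|1)$ and $(0|1)$, and those of $\fa_2$ have dimensions $(1|2)$, $(1|0)$, $(1|0)$. So the invariant forms on $\fa_1$ form a space of dimension at most $2$, which is filled by the coboundaries of invariant functionals.

In both cases $\fa_i=0$ for $i>3$, the module $\fa_3$ is simple, and $[e_A,\fa_1]\ne0$. Lemma \ref{cocycles} finishes this case.

\smallskip\noindent
{\it Case 5: $e=e'+e_D$ in $G_3$, with $e'$ of type $[3^21]$.} Take $e'$ regular in $\fsl(3)\subset G_2$, and write $f=f'+f_D$. Over $\fsl(3)$ we have $G_2=\fsl(3)+3+3^*$ and $7=3+3^*+1$. The center of $SL(3)$ lies in $H$. Let $\zeta$ be its character on the module $3$. The non-zero components of $\fa$ afford the following characters:
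$$\fa_1:\ 1,\zeta,\zeta^{-1};\qquad\fa_2:\ 1,1,\zeta,\zeta^{-1};\qquad\fa_3:\ \zeta,\zeta^{-1};\qquad\fa_4:\ 1.$$
The invariants in $\fa_2$ are spanned by $e'$ and $e_D$.

The invariant symmetric forms on the odd space $\fa_1$ form a plane. The form $(f|[\cdot,\cdot])$ is non-degenerate. The form $(f'|[\cdot,\cdot])$ vanishes on the invariant line, and a direct computation in $\C^3\otimes\C^2$ shows that it is non-zero. So these two coboundaries span the plane. Their independence also shows that $e',e_D\in[\fa_1,\fa_1]$.

Let $c$ be admissible of degree $6$. The cocycle identity on $\fa_1\times\fa_1\times\fa_4$, together with invariance, gives $c(\fa_2,\fa_4)=0$. The identity on $\fa_1\times\fa_2\times\fa_3$ then gives $c(\fa_3,\fa_3)=0$, because $[e_D,\fa_1]=\fa_3$.

\smallskip\noindent
{\it Case 6: $e=e'+e_D$ in $F_4$, with $e'$ of type $[7]$.} The even part of $\fa$ lies in degrees $2,2,6,10$, so an admissible cocycle vanishes on it. In the spin module take an invariant $u$ of the principal $\fsl(2)$, and weight vectors $w_4$, $w_6=e'w_4$ of degrees $4,6$. The odd part of $\fa$ has the basis
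$$y_1=u\otimes v_+,\qquad y_5=w_6\otimes v_--w_4\otimes v_+,\qquad y_7=w_6\otimes v_+ .$$
An admissible cocycle is supported on one of the pairs $(y_1,y_1)$, $(y_1,y_5)$, $(y_5,y_5)$, $(y_7,y_7)$. In the last case it is zero, by the cocycle identity for $e_D,y_5,y_7$. In the other cases it is a coboundary, provided that the bracket of the pair is non-zero.

We have $(f|[y_1,y_1])\ne0$. Let $\langle\cdot,\cdot\rangle$ be the invariant form on the spin module. For $z\in\so(7)$, the numbers $(z|[y_1,y_5])$ and $(z|[y_5,y_5])$ are non-zero multiples of $\langle zu,w_6\rangle$ and $\langle zw_6,w_4\rangle$. The first is non-zero for some $z$, because $u$ is non-isotropic and $\so(7)u=u^\perp$. The second is non-zero for the lowest root vector $z$.

\smallskip
All orbits have been considered, and Theorem \ref{main0} is proved. \qed

\begin{remark}
Zeng and Shu showed that their conjecture implies that (\ref{KW}) is attained for all sufficiently large $p$ \cite{ZS3}. By Theorem \ref{main0} this now applies to $G_3$ and $F_4$. Our argument does not cover small primes for the exceptional superalgebras.
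\end{remark}

\noindent{\bf Problem.} Construct small modules for $G_3$ and $F_4$ for every $p>3$.

\end{document}
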